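\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\calclayout

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryA}{Corollary A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\setlist[itemize]{leftmargin=2.6em}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\vphi}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\Lphi}{L^{\Phi}}
\newcommand{\Mphi}{M^{\Phi}}
\newcommand{\LO}{L_0^{\Phi}}
\newcommand{\Phinv}{\Phi^{-1}}
\newcommand{\Psinv}{\Psi^{-1}}
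\newcommand{\Lloc}{L^\infty_{\mathrm{loc}}((0,T),L^\infty)}

\title[Heat Equations in Critical Orlicz Spaces]{A Short Proof of Well-posedness in Critical Orlicz Spaces for Heat Equations with Rapidly Growing Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujishima, Hisa and Laister identified a critical Orlicz space for $u_t=\Delta u+f(u)$, for a class of nonlinearities with no upper limit on their growth. We give a short, self-contained proof of their theorem, including the smoothing estimate and the general well-posedness theorem on which it rests. Smoothing follows from Jensen's inequality. Local and global well-posedness follow from one pointwise estimate for a truncated equation. Both halves of the criticality statement follow from the inequality $f(u)^2\le f(Ku)$ for large $u$. Several of the original hypotheses turn out not to be needed.
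\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\tag{NHE}\label{eq:nhe}
u_t=\Delta u+f(u),\qquad u(0)=\vphi
\end{equation}
on $\R^n$, with unbounded data $\vphi$ and a locally Lipschitz nonlinearity vanishing at zero. The faster $f$ grows, the weaker the singularities of $\vphi$ must be. Fujishima, Hisa and Laister \cite{FHL} located the threshold for a large class of convex $f$ growing faster than every power. If a Young's function $\Phi$ grows at least like $f$, then \eqref{eq:nhe} is well posed in the Morse--Transue space $\Mphi$. If $\Phi$ grows at most like $f$, then some nonnegative datum in the Orlicz space $\Lphi$ admits no nonnegative solution.

This is Theorem C of \cite{FHL}. It depends on a smoothing estimate (Theorem A) and on a general criterion for well-posedness (Theorem B). Our purpose is to give simpler proofs of all three theorems and their corollaries, at full strength. We keep the original lettering, and we use no result of \cite{FHL}.

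\subsection{Overview of the Main Results}

Precise statements are in Section \ref{sec:results}. Here we describe each result together with the observation that proves it.

\medskip\noindent
{\bf Theorem A and Corollary A (outline).} \emph{For compatible $\Phi$ and $\Psi$, the norm of the heat semigroup $S(t)\colon\Lphi\to L^\Psi$ is at most a constant times $\Phinv(t^{-n/2})/\Psinv(t^{-n/2})$. The case $L^\Psi=L^\infty$ is included.}

\medskip
The unit ball of $\Lphi$ consists of the functions dominated by $\Phinv(w)$, with $w\ge0$ in the unit ball of $L^1$. Jensen's inequality gives $S(t)\Phinv(w)\le\Phinv(S(t)w)$, so only the action of $S(t)$ on $L^1$ matters.

\medskip\noindent
{\bf Theorem B and Corollary B (outline).} \emph{Let $\ell$ be the Lipschitz modulus of $f$. If $a(t)=\ell(\lam\Phinv(t^{-n/2}))$ is integrable near zero for some $\lam>0$, then \eqref{eq:nhe} is locally well posed in $\Mphi$. If $a$ is integrable on $(0,\infty)$, then small data give global solutions.}

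\medskip
We truncate the argument of $f$ at height $\lam\Phinv(t^{-n/2})$. The truncated problem is globally Lipschitz in $u$. It has a solution $U$ for all data and all time, and
\[
U(t;\vphi)-U(t;\psi)\le \exp\Big(\int_0^t a(s)\dee s\Big)\,S(t)(\vphi-\psi)^+ .
\]
This estimate contains comparison and continuous dependence. It also shows that the truncation is inactive if either the time or the datum is small.

\medskip\noindent
{\bf Theorem C and Corollary C (outline).} \emph{For convex $f$ of sufficiently rapid growth, $\Phi=f$ separates well-posedness in $\Mphi$ from nonexistence in $\Lphi$.}

\medskip
The growth hypothesis of \cite{FHL} implies that $f(u)^2\le f(Ku)$ for large $u$, so every power of $f$ can be absorbed by a dilation. With this much room, crude estimates suffice. For well-posedness one obtains $a(t)=O(t^{-1/2})$. For nonexistence one makes the first Duhamel iterate infinite everywhere.

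\subsection{Background}

The theory in Lebesgue spaces is due to Weissler \cite{W80,W81} and to Brezis and Cazenave \cite{BC}. For $f$ of type $\exp(u^p)$, the contrast between $\Mphi$ and $\Lphi$ was found by Ioku, Ruf and Terraneo \cite{IRT} when $p=n=2$, and extended by Majdoub and Tayachi \cite{MT}. Solvability thresholds for general $f$, outside the setting of linear spaces, were obtained in \cite{FI,FHIL}.

In \cite{FHL}, Theorem A is derived from O'Neil's convolution theorem and an estimate of the Orlicz norm of the Gaussian, proved by induction on the dimension. Theorem B and its corollary use two contraction arguments, a Gronwall estimate in two norms and a monotone iteration. Theorem C uses the asymptotics of $F(u)=\int_u^\infty\dee s/f(s)$, and takes its nonexistence criterion from \cite{FHIL}.

The closest later work known to us is that of Bhimani, Majdoub and Manna \cite{BMM} on the fractional Hermite operator. They shorten the kernel estimate and obtain, also for the Laplacian, smoothing constants that depend on the Young's functions only through the compatibility constant. They relax the smallness condition in Corollary B, and they prove nonexistence for their equation through the necessary condition $F(S(t)\vphi)\ge t$. Their approach retains the reduction to a convolution estimate, the invariant barrier $2S(t)|\vphi|$ and the function $F$. None of these is needed below.

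Several of our devices have earlier sources. Functions of the form $J^{-1}(S(t)J(\vphi))$, with $J$ convex, are used to build supersolutions in \cite{RS,FI}, and Jensen's inequality is used in \cite{FHL} to show that $\Mphi$ is invariant. Bounding a solution by a multiple of the linear flow is an idea found in \cite{W81,RS,LS}. Adding a linear term to make a nonlinearity monotone is classical \cite{Sat}. For uniqueness we use the restarting argument of \cite{BC}, as do \cite{LS,FHL}. Proving nonexistence by inserting a lower bound for $S(t)\vphi$ into the Duhamel term follows \cite{LRS}; see \cite{IRT,MT} for exponential nonlinearities. Finally, the plan of showing that mild solutions are classical, and the short deductions of Theorem C(b) and Corollary C, follow \cite{FHL}.

\section{Preliminaries}

Function spaces are over $\R^n$, and $B_r$ is the open ball of radius $r$ about the origin. We put $z^+=\max\{z,0\}$, $Q_T=\R^n\times(0,T)$ and $p^*=1+2/n$. Monotonicity is meant in the weak sense, and the constant $C$ may vary from line to line.

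As in \cite{FHL}, $g\lesssim h$ (or $h\gtrsim g$) means that, for some $K>0$, we have $g(x)\le h(Kx)$ for all large $x$. This relation is transitive. We add `near zero' when the inequality is required for small $x>0$ instead.

\subsection{Orlicz and Morse--Transue Spaces}

\begin{defn}
The class $\Y$ of \emph{Young's functions} consists of the convex, left-continuous $\Phi\colon[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$ that are neither identically $0$ nor identically $\infty$ on $(0,\infty)$. We call $\Phi$ \emph{finite} if it omits the value $\infty$, and \emph{positive} if it vanishes only at $0$. Its generalised inverse is $\Phinv(y)=\sup\{x\ge0:\Phi(x)\le y\}$.
\end{defn}

Left-continuity only normalises the value of $\Phi$ at one point, and affects neither $\Phinv$ nor the norm below. For $x,y\in[0,\infty)$ we have
\begin{equation}\label{eq:inv}
\Phi(x)\le y\iff x\le\Phinv(y).
\end{equation}
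The region under the graph of $\Phinv$ is therefore closed and convex. The function $\Phinv$ is finite, increasing, concave and continuous on $[0,\infty)$ and positive on $(0,\infty)$, and $y/\Phinv(y)$ is increasing. If $\Phi$ is finite then $\Phinv$ is unbounded. If $\Phi$ is also positive then $\Phinv$ is its ordinary inverse.

\begin{defn}
The \emph{Orlicz space} $\Lphi$ consists of the measurable $u$ for which
\[
\|u\|_\Phi=\inf\Big\{k>0:\int_{\R^n}\Phi(|u|/k)\dee x\le1\Big\}
\]
is finite. The \emph{Morse--Transue space} $\Mphi$ consists of those $u$ with $\Phi(k|u|)\in L^1$ for every $k>0$. We write $\LO$ for the closure of $C_0^\infty$ in $\Lphi$.
\end{defn}

The space $\Lphi$ is a Banach lattice, continuously embedded in $L^1_{\mathrm{loc}}$, and $\Mphi$ is a closed subspace \cite{Mal,RR}. By monotone convergence, $\|u\|_\Phi\le1$ if and only if $\int\Phi(|u|)\le1$. With \eqref{eq:inv}, this gives the familiar Calder\'on--Lozanovski\u{\i} description of the unit ball:
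\begin{equation}\label{eq:ball}
\|u\|_\Phi\le1\iff |u|\le\Phinv(w)\ \text{ for some $w\ge0$ with $\|w\|_1\le1$}.
\end{equation}

\subsection{Regularly Varying Functions}

A positive continuous function $g$ is \emph{regularly varying of index} $\nu\in(-\infty,\infty]$ if $g(Ku)/g(u)\to K^\nu$ as $u\to\infty$ for every $K>1$, where $K^\infty=\infty$. Regular variation at zero is defined by letting $u\to0$ instead. Beyond the definition we use one standard fact, in Corollary C only: if $g$ has finite index $\nu$ at zero and $\sigma<\nu$, then $g(u)\le u^\sigma$ for small $u$ \cite[Proposition 1.3.6]{BGT}.

\subsection{Solution Concepts}

Let $S(t)\vphi=G(\cdot,t)*\vphi$, where $G(x,t)=(4\pi t)^{-n/2}\e^{-|x|^2/4t}$.

\begin{defn}
An \emph{integral solution} of \eqref{eq:nhe} in $Q_T$ is a measurable, a.e.\ finite function satisfying
\begin{equation}\label{eq:duhamel}
u(t)=S(t)\vphi+\int_0^tS(t-s)f(u(s))\dee s
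\end{equation}
a.e.\ in $Q_T$. A function $u\in C([0,T),\Mphi)$ with $u(0)=\vphi$ is an \emph{$\Mphi$-mild solution} if it is an integral solution. It is an \emph{$\Mphi$-classical solution} if it lies in $C^{2,1}(Q_T)\cap\Lloc$ and satisfies the differential equation in $Q_T$.
\end{defn}

We use the following textbook facts about bounded solutions, valid for locally Lipschitz $f$ (see \cite{QS}).
\begin{itemize}
\item[(P1)] An integral solution in $\Lloc$ agrees a.e.\ with a $C^{2,1}$ solution of the differential equation. Conversely, if $v\in\Lloc$ is a $C^{2,1}$ solution and $0<s<T$, then $v(s+\cdot)$ is an integral solution with datum $v(s)$.
\item[(P2)] Two bounded integral solutions with the same datum coincide, by Gronwall's inequality in $L^\infty$.
\end{itemize}

\section{Main Results}\label{sec:results}

Throughout, we write
\[
\alpha(t)=\Phinv(t^{-n/2}),\qquad t>0.
\]
The remark closing each subsection explains how the statements contain those of \cite{FHL}.

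\subsection{Theorem A and Corollary A: The Heat Semigroup}

\begin{theoremA}
Let $\Phi\in\Y$.
\begin{itemize}
\item[(a)] $S(t)$ is a contraction semigroup on $\Lphi$, and $\|S(t)\vphi-\vphi\|_\Phi\to0$ as $t\to0$ for each $\vphi\in\LO$. If $\Phi$ is finite, then $S(t)$ is a $C_0$-semigroup on $\Mphi=\LO$.
\item[(b)] Let $\Psi\in\Y$ and $R=\Phinv/\Psinv$. Suppose that, for some $\beta\in(0,1]$,
\begin{equation}\label{eq:R}
\beta R(x)\le R(y),\qquad 0<x\le y.
\end{equation}
Then
\[
\|S(t)\vphi\|_\Psi\le\beta^{-1}R(t^{-n/2})\|\vphi\|_\Phi,\qquad \vphi\in\Lphi,\ t>0.
\]
If also $R(y)\to\infty$ as $y\to\infty$, then $\|S(t)\vphi\|_\Psi/R(t^{-n/2})\to0$ as $t\to0$, uniformly on compact subsets of $\LO$.
\end{itemize}
\end{theoremA}

\begin{corollaryA}
For every $\Phi\in\Y$, the estimate
\begin{equation}\label{eq:Linf}
\|S(t)\vphi\|_\infty\le\mathscr C\,\alpha(t)\|\vphi\|_\Phi,\qquad\vphi\in\Lphi,\ t>0,
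\end{equation}
holds with $\mathscr C=1$. If $\Phi$ is finite, then $\|S(t)\vphi\|_\infty/\alpha(t)\to0$ as $t\to0$, uniformly on compact subsets of $\Mphi$.
\end{corollaryA}

\begin{rem}
The compatibility hypothesis of \cite{FHL} is that $\beta x/\Theta^{-1}(x)\le R(x)\le x/\Theta^{-1}(x)$ for some $\Theta\in\Y$. It implies \eqref{eq:R}, because $x/\Theta^{-1}(x)$ is increasing.
\end{rem}

\subsection{Theorem B and Corollary B: Local and Global Well-posedness}

We assume
\begin{itemize}
\item[{\bf(L)}] $f\colon\R\to\R$ is locally Lipschitz and $f(0)=0$,
\end{itemize}
and denote by $\ell(s)$ the least Lipschitz constant of $f$ on $[-s,s]$.

\begin{theoremB}
Let $\Phi\in\Y$ be finite and let $f$ satisfy {\bf(L)}. Suppose that, for some $\lam>0$,
\begin{equation}\tag{$I^\infty$}\label{eq:I}
\int_1^\infty x^{-p^*}\ell(\lam\Phinv(x))\dee x<\infty.
\end{equation}
\begin{itemize}
\item[(a)] (Uniform existence). Each compact $\K\subset\Mphi$ has a time $T_\K>0$ such that, for every $\vphi\in\K$, \eqref{eq:nhe} has a solution $u(t;\vphi)$ on $[0,T_\K)$ that is both $\Mphi$-mild and $\Mphi$-classical. As $t\to0$, $\|u(t;\vphi)\|_\infty/\alpha(t)\to0$ uniformly on $\K$.
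\item[(b)] (Uniqueness). On any interval $[0,T)$, an $\Mphi$-classical solution is determined by its datum.
\item[(c)] (Continuous dependence). For $\vphi,\psi\in\K$ and $0<t<T_\K$,
\[
\|u(t;\vphi)-u(t;\psi)\|_\Phi+\frac{\|u(t;\vphi)-u(t;\psi)\|_\infty}{\alpha(t)}\le4\|\vphi-\psi\|_\Phi.
\]
\item[(d)] (Comparison). If $u,v$ are $\Mphi$-classical solutions on $[0,T)$ and $u(0)\le v(0)$, then $u\le v$. In particular, since $0$ is a solution, nonnegativity and nonpositivity are preserved.
\end{itemize}
\end{theoremB}

\begin{corollaryB}
Let $\Phi\in\Y$ be finite, let $f$ satisfy {\bf(L)}, and suppose that
\[
I(\lam):=\int_0^\infty x^{-p^*}\ell(\lam\Phinv(x))\dee x<\infty
\]
for some $\lam>0$. Let $\mathscr C$ be any constant for which \eqref{eq:Linf} holds. If $\vphi\in\Mphi$ and $\|\vphi\|_\Phi\le\lam\e^{-2I(\lam)/n}/\mathscr C$, then \eqref{eq:nhe} has a unique global $\Mphi$-classical solution. It is bounded in $\Mphi$ and satisfies $\|u(t)\|_\infty\le\lam\alpha(t)$ for all $t>0$. If $\Phi$ is positive, then $\|u(t)\|_\infty\to0$ as $t\to\infty$.
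\end{corollaryB}

\begin{rem}
In \cite{FHL}, $\Phi$ is an $N$-function, and so is finite and positive. Comparison is proved there for increasing $f$, and preservation of sign when $uf(u)\ge0$. Corollary B is proved there for $I(\lam)<n/4$, a bound relaxed to $n/2$ in \cite{BMM}. The radius in \cite{FHL} is $\lam(1-2I(\lam)/n)/\mathscr C$, which is at most ours because $1-z\le\e^{-z}$.
\end{rem}

\subsection{Theorem C and Corollary C: Critical Young's Functions}

The hypotheses of \cite{FHL} are as follows.
\begin{itemize}
\item[{\bf(C)}] $f\in C^1(\R)$, $uf(u)\ge0$ on $\R$, $f>0$ on $(0,\infty)$, and $f$ is convex on $[0,\infty)$.
\item[$\boldsymbol{(\Lambda)}$] $\ell(u)\le Cf'(u)$ for all large $u$.
\item[$\boldsymbol{(\Lambda_0)}$] $\ell(u)\le Cf'(u)$ for all $u>0$.
\item[{\bf(G)}] $(\log f)'$ is regularly varying of index $\rho-1$ for some $\rho\in(0,\infty]$, and $f'(u)\int_u^\infty\dee s/f(s)$ has a finite limit as $u\to\infty$.
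\end{itemize}
Under {\bf(C)}, $f$ satisfies {\bf(L)} and is an increasing bijection of $[0,\infty)$, whose inverse we write as $f^{-1}$. We use {\bf(G)} only to obtain the $\Delta^2$-condition of Krasnosel'ski\u{\i} and Ruticki\u{\i} \cite{KR}, which is not to be confused with $\Delta_2$:
\begin{equation}\tag{$\Delta^2$}\label{eq:D}
f^2\lesssim f.
\end{equation}

\begin{theoremC}
Let $f$ satisfy {\bf(C)} and either {\bf(G)} or \eqref{eq:D}. Let $\Phi\in\Y$.
\begin{itemize}
\item[(a)]
\begin{itemize}
\item[(i)] (Local well-posedness). If $\boldsymbol{(\Lambda)}$ holds, $\Phi$ is finite and $\Phi\gtrsim f$, then all the conclusions of Theorem B hold.
\item[(ii)] (Uniqueness of mild solutions). Under the hypotheses of (i), every $\Mphi$-mild solution is $\Mphi$-classical. Hence local existence and uniqueness hold among mild solutions in $C([0,T],\Mphi)$.
\item[(iii)] (Nonexistence). If $\Phi\lesssim f$, then some nonnegative $\vphi\in\Lphi$ admits no nonnegative integral solution in any $Q_T$.
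\end{itemize}
\item[(b)] (Global well-posedness). In addition to the hypotheses of (a)(i), assume $\boldsymbol{(\Lambda_0)}$, $f'(0)=0$ and
\begin{equation}\label{eq:zero}
\int_0^1x^{-p^*}f'(\lam_0\Phinv(x))\dee x<\infty
\end{equation}
for some $\lam_0>0$. Then $I(\lam)\to0$ as $\lam\to0$. In particular, Corollary B applies for all small $\lam>0$.
\end{itemize}
\end{theoremC}

\begin{corollaryC}
Assume the hypotheses of Theorem C(a)(i) and $\boldsymbol{(\Lambda_0)}$. Suppose that $f'$ is regularly varying at zero of index $m-1$, where $m>p^*$, and that $\Phi(u)\gtrsim u^q$ near zero, where $0<q<n(m-1)/2$. Then the conclusions of Theorem B hold, and so do those of Corollary B for all small $\lam>0$.
\end{corollaryC}

\begin{rem}
Except in (a)(iii), \cite{FHL} takes $\Phi$ to be an $N$-function. For (a)(ii) it also assumes that $|f(u)|\le Cf(|u|)$, and that $\Phi\gtrsim f^r$ near zero for some $r\ge1$ with $r>n/2$.
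\end{rem}

\section{Proof of Theorem A and Corollary A}

\subsection{A Density Lemma}

The following facts are standard; we include their proofs.

\begin{lemma}\label{lem:dense}
Let $\Phi\in\Y$.
\begin{itemize}
\item[(i)] $L^1\cap L^\infty$ embeds continuously in $\Lphi$.
\item[(ii)] If $u_j\to0$ a.e.\ and $|u_j|\le v\in\Mphi$, then $\|u_j\|_\Phi\to0$.
\item[(iii)] If $\Phi$ is finite, then $\Mphi=\LO$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\|u\|_1,\|u\|_\infty\le1$, then $\Phinv(1)|u|\le\Phinv(|u|)$ by concavity. Now use \eqref{eq:ball}.

(ii) Dominated convergence gives $\int\Phi(k|u_j|)\to0$ for every $k>0$.

(iii) The closed subspace $\Mphi$ contains all bounded functions of bounded support, so it contains $\LO$. By (ii) and truncation, these functions are dense in $\Mphi$. By (ii) again, each of them is the limit of its mollifications.
\end{proof}

\subsection{Proof of Theorem A: Semigroup and Smoothing}

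\begin{proof}
Suppose that $|\vphi|\le\Phinv(w)$ with $0\le w\in L^1$. The kernel $G(\cdot,t)$ is a probability density bounded by $t^{-n/2}$. Using Jensen's inequality for the concave function $\Phinv$, we obtain
\begin{equation}\label{eq:jensen}
S(t)|\vphi|\le\Phinv(S(t)w),\qquad\|S(t)w\|_1=\|w\|_1,\qquad S(t)w\le t^{-n/2}\|w\|_1.
\end{equation}

(a) By \eqref{eq:ball} and \eqref{eq:jensen}, $S(t)$ preserves the unit ball of $\Lphi$. The semigroup law follows from Fubini's theorem. For $\vphi\in C_0^\infty$ we have $S(t)\vphi\to\vphi$ in $L^1\cap L^\infty$, hence in $\Lphi$, and this extends to $\LO$ by density. If $\vphi\in\Mphi$ and $k>0$, apply \eqref{eq:jensen} to $k\vphi$ and $w=\Phi(k|\vphi|)$. This gives $\Phi(k|S(t)\vphi|)\le S(t)w\in L^1$, so $\Mphi$ is invariant. Lemma \ref{lem:dense}(iii) completes the proof of (a).

(b) Let $\|\vphi\|_\Phi\le1$ and take $w$ from \eqref{eq:ball}. By \eqref{eq:R},
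\[
\Phinv(x)\le\beta^{-1}R(t^{-n/2})\Psinv(x)
\]
for $0<x\le t^{-n/2}$, and by continuity also for $x=0$. Hence \eqref{eq:jensen} gives
\[
|S(t)\vphi|\le\beta^{-1}R(t^{-n/2})\Psinv(S(t)w).
\]
The last factor has $\Psi$-norm at most $1$ by \eqref{eq:ball}, which proves the estimate.

The operators $S(t)/R(t^{-n/2})\colon\Lphi\to L^\Psi$ are thus uniformly bounded. If $R(y)\to\infty$, then they tend to zero at each $\vphi\in C_0^\infty$ as $t\to0$, because $\|S(t)\vphi\|_\Psi\le\|\vphi\|_\Psi<\infty$. They therefore tend to zero uniformly on compact subsets of the closure $\LO$.
\end{proof}

\subsection{Proof of Corollary A: Smoothing into $L^\infty$}

\begin{proof}
Let $\Psi=0$ on $[0,1]$ and $\Psi=\infty$ on $(1,\infty)$. Then $\|\cdot\|_\Psi=\|\cdot\|_\infty$ and $\Psinv\equiv1$. Apply Theorem A(b) with $R=\Phinv$ and $\beta=1$.
\end{proof}

\section{Proof of Theorem B and Corollary B}

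Assume the hypotheses of Theorem B and put $a(t)=\ell(\lam\alpha(t))$, a decreasing function. The substitution $x=s^{-n/2}$ and \eqref{eq:I} give
\begin{equation}\label{eq:A}
A(t):=\int_0^ta(s)\dee s=\frac2n\int_{t^{-n/2}}^\infty x^{-p^*}\ell(\lam\Phinv(x))\dee x<\infty,\qquad t>0.
\end{equation}

\subsection{The Truncated Problem}

For $t>0$ and $z\in\R$, let
\[
g(t,z)=f\big(\max\{-\lam\alpha(t),\min\{z,\lam\alpha(t)\}\}\big).
\]
This function is continuous, vanishes at $z=0$, and is Lipschitz in $z$ with constant $a(t)$. It equals $f(z)$ when $|z|\le\lam\alpha(t)$.

\begin{prop}\label{prop:U}
There are functions $U(\cdot\,;\vphi)\in C([0,\infty),\Mphi)$, one for each $\vphi\in\Mphi$, such that $U(\cdot\,;0)=0$ and, for all $t\ge0$ and $\vphi,\psi\in\Mphi$,
\begin{gather}
U(t;\vphi)=S(t)\vphi+\int_0^tS(t-s)g(s,U(s;\vphi))\dee s,\label{eq:U}\\
U(t;\vphi)-U(t;\psi)\le\e^{A(t)}S(t)(\vphi-\psi)^+.\label{eq:key}
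\end{gather}
\end{prop}

\begin{proof}
We solve for $V=\e^{A}U$, whose nonlinearity is
\[
h(t,z)=a(t)z+\e^{A(t)}g(t,\e^{-A(t)}z).
\]
Its difference quotients in $z$ lie in $[0,2a(t)]$, so
\begin{equation}\label{eq:h}
h(t,z)-h(t,z')\le2a(t)(z-z')^+,\qquad h(t,0)=0.
\end{equation}
Define the Picard iterates by $V_0=0$ and
\[
V_{k+1}(t;\vphi)=S(t)\vphi+\int_0^tS(t-s)h(s,V_k(s;\vphi))\dee s.
\]
These lie in $C([0,\infty),\Mphi)$. Indeed, for $v$ in this space, $s\mapsto g(s,v(s))$ is continuous into $\Mphi$ for $s>0$, by the Lipschitz bound and Lemma \ref{lem:dense}(ii). So $s\mapsto h(s,v(s))$ is measurable with norm at most $2a(s)\|v(s)\|_\Phi$, and is Bochner integrable on bounded intervals. By Fubini's theorem, the Bochner integrals agree a.e.\ with the pointwise ones.

By induction, $\|V_{k+1}(t)-V_k(t)\|_\Phi\le\|\vphi\|_\Phi(2A(t))^k/k!$. Hence $V_k$ converges, locally uniformly in $t\ge0$, to a fixed point $V$ of the iteration. It vanishes if $\vphi=0$. Set $U=\e^{-A}V$.

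Let $d(t)=S(t)(\vphi-\psi)^+$, so that $S(t-s)d(s)=d(t)$. The inequality $V_k(\cdot\,;\vphi)-V_k(\cdot\,;\psi)\le\e^{2A}d$ is trivial for $k=0$. If it holds for $k$, then \eqref{eq:h} gives
\[
V_{k+1}(t;\vphi)-V_{k+1}(t;\psi)\le\Big(1+\int_0^t2a(s)\e^{2A(s)}\dee s\Big)d(t)=\e^{2A(t)}d(t).
\]
Letting $k\to\infty$ proves \eqref{eq:key}.

Finally, fix $t$. For $0\le s\le t$ we have
\[
S(t-s)U(s)=\e^{-A(s)}\Big(S(t)\vphi+\int_0^sS(t-r)h(r,V(r))\dee r\Big).
\]
By the product rule, the right side is absolutely continuous in $s$, with derivative $S(t-s)g(s,U(s))$ a.e. Integrating over $(0,t)$ gives \eqref{eq:U}.
\end{proof}

Interchanging $\vphi$ and $\psi$ in \eqref{eq:key}, and then taking $\psi=0$, we obtain
\begin{equation}\label{eq:abs}
|U(t;\vphi)-U(t;\psi)|\le\e^{A(t)}S(t)|\vphi-\psi|,\qquad|U(t;\vphi)|\le\e^{A(t)}S(t)|\vphi|.
\end{equation}

\subsection{Proof of Theorem B(a),(c): Existence and Continuous Dependence}

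\begin{proof}
The set $\{|\vphi|:\vphi\in\K\}$ is compact in $\Mphi$. By \eqref{eq:abs} and Corollary A, $\|U(t;\vphi)\|_\infty/\alpha(t)\to0$ as $t\to0$, uniformly on $\K$. Choose $T_\K$ so that $\e^{A(T_\K)}\le2$ and this quotient is at most $\lam$ for $t<T_\K$ and $\vphi\in\K$. Then $g(t,U)=f(U)$ for $t<T_\K$. Thus $u=U$ is a mild solution on $[0,T_\K)$, and it is classical by (P1). Part (c) follows by taking the $\Phi$-norm and the $L^\infty$-norm in the first inequality of \eqref{eq:abs}, using Theorem A(a) and Corollary A.
\end{proof}

\subsection{Proof of Theorem B(b),(d): Uniqueness and Comparison}

\begin{proof}
We first show that any $\Mphi$-classical solution $v$ on $[0,T)$ satisfies
\begin{equation}\label{eq:same}
v(t)=U(t;v(0))\quad\text{for all small }t\ge0.
\end{equation}
Fix $0<\delta<T/2$. The set $\K=v([0,\delta])$ is compact; put $\tau=\min\{\delta,T_\K\}$. For $0<s<\delta$, both $v(s+\cdot)$ and $U(\cdot\,;v(s))$ are bounded integral solutions of \eqref{eq:nhe} in $Q_\tau$ with datum $v(s)\in L^\infty$. For the former this follows from (P1), and for the latter from part (a) and \eqref{eq:abs}. By (P2), $v(s+t)=U(t;v(s))$ for $t<\tau$. Since $U(t;\cdot)$ is continuous on $\Mphi$ by \eqref{eq:abs}, letting $s\to0$ gives \eqref{eq:same}.

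Now let $u,v$ be as in (d). The set of times at which $u(t)\le v(t)$ contains $0$ and is closed in $[0,T)$. If it contains $t_0$, then it contains an interval $[t_0,t_0+\varepsilon)$, by \eqref{eq:key} and by \eqref{eq:same} for $u(t_0+\cdot)$ and $v(t_0+\cdot)$. Hence it is all of $[0,T)$. This proves (d). Applying (d) in both directions gives (b).
\end{proof}

\subsection{Proof of Corollary B: Global Solutions}

\begin{proof}
By \eqref{eq:A}, $A(t)\le2I(\lam)/n$ for all $t$. So \eqref{eq:abs} shows that $U(\cdot\,;\vphi)$ is bounded in $\Mphi$ and that
\[
\|U(t;\vphi)\|_\infty\le\e^{2I(\lam)/n}\mathscr C\|\vphi\|_\Phi\,\alpha(t)\le\lam\alpha(t),\qquad t>0.
\]
The truncation is never active, so $U$ is a global $\Mphi$-classical solution by (P1). It is unique by Theorem B(b). If $\Phi$ is positive, then $\alpha(t)\to\Phinv(0)=0$ as $t\to\infty$.
\end{proof}

\section{Proof of Theorem C and Corollary C}

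The growth of $f$ enters only through the next lemma.

\begin{lemma}\label{lem:powers}
Assume {\bf(C)}. Then {\bf(G)} implies \eqref{eq:D}, and \eqref{eq:D} implies that $f^k\lesssim f$ for every $k>0$.
\end{lemma}

\begin{proof}
Assume {\bf(G)} and choose $K>1$ with $K^\rho>3$. Since
\[
\frac{K(\log f)'(Ku)}{(\log f)'(u)}\to K^\rho\qquad\text{as }u\to\infty,
\]
the function $\log f(Ku)-3\log f(u)$ is eventually increasing. As $f(u)\to\infty$, there is $c>0$ such that $f(Ku)\ge cf(u)^3\ge f(u)^2$ for large $u$. This is \eqref{eq:D}. Iterating \eqref{eq:D} gives $f^{2^j}\lesssim f$ for every $j\ge1$. The last claim follows because $f\ge1$ eventually.
\end{proof}

\subsection{Proof of Theorem C(a)(i): Local Well-posedness}

\begin{proof}
By Lemma \ref{lem:powers}, $f^n\lesssim f\lesssim\Phi$. Together with $\boldsymbol{(\Lambda)}$ and convexity, this gives $\mu>0$ such that, for large $u$,
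\[
u\ell(u)\le Cuf'(u)\le Cf(2u)\le C\Phi(\mu u)^{1/n}.
\]
Since $\ell$ is increasing, it follows that
\begin{equation}\label{eq:growth}
(1+u)\ell(u)\le C\big(1+\Phi(\mu u)^{1/n}\big),\qquad u>0.
\end{equation}
With $\lam=1/\mu$ we obtain $\ell(\lam\Phinv(x))\le C(1+x^{1/n})$. The integrand in \eqref{eq:I} is then at most $Cx^{-1-1/n}$, so Theorem B applies.
\end{proof}

\subsection{Proof of Theorem C(a)(ii): Uniqueness of Mild Solutions}

\begin{proof}
Let $v$ be a mild solution on $[0,T)$, and let $T'<T$. Cover the compact set $v([0,T'])$ by finitely many balls of radius $1/(2\mu)$ with centres $\psi_j\in\Mphi$. By convexity, $w(s)=\Phi(\mu|v(s)|)$ satisfies
\[
\|w(s)\|_1\le\frac12+\frac12\max_j\int_{\R^n}\Phi(2\mu|\psi_j|)\dee x=:N<\infty,\qquad0\le s\le T'.
\]
We have $|f(z)|\le|z|\ell(|z|)$. So \eqref{eq:growth} and Jensen's inequality give, for $0<s<t\le T'$,
\[
S(t-s)|f(v(s))|\le C\big(1+(S(t-s)w(s))^{1/n}\big)\le C\big(1+N^{1/n}(t-s)^{-1/2}\big).
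\]
The integral term in \eqref{eq:duhamel} is therefore bounded on $Q_{T'}$. The linear term is at most $\alpha(t)\|v(0)\|_\Phi$ in modulus. Hence $v\in\Lloc$, and $v$ is classical by (P1). Existence and uniqueness now follow from Theorem B(a),(b).
\end{proof}

\subsection{Proof of Theorem C(a)(iii): Nonexistence}

\begin{proof}
Let
\[
\psi(x)=f^{-1}(|x|^{-n-2})\chi_{B_1}(x),\qquad c=\e^{-1}(4\pi)^{-n/2}|B_1|,\qquad\vphi=\psi/c.
\]
By Lemma \ref{lem:powers}, $\Phi^{2n+4}\lesssim f^{2n+4}\lesssim f$. As $\Phi$ is increasing, there is $k>0$ with $\Phi(u/k)\le C+f(u)^{1/(2n+4)}$ for all $u\ge0$. Thus
\[
\Phi(\psi/k)\le(C+|x|^{-1/2})\chi_{B_1}\in L^1,
\]
and so $\vphi\in\Lphi$.

For $0<s<1$ and $y,z\in B_{\sqrt s}$, we have $G(y-z,s)\ge\e^{-1}(4\pi s)^{-n/2}$ and $\psi(z)\ge f^{-1}(s^{-1-n/2})$. Integrating over $z\in B_{\sqrt s}$ gives
\[
S(s)\vphi\ge f^{-1}(s^{-1-n/2})\quad\text{on }B_{\sqrt s}.
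\]
Suppose that $u$ is a nonnegative integral solution in $Q_T$. Then $u(s)\ge S(s)\vphi$ a.e., so $f(u(y,s))\ge s^{-1-n/2}$ for a.e.\ $(y,s)$ with $|y|^2<s<\min\{1,T\}$.

Fix any $(x,t)\in Q_T$ and put $\delta=\min\{1,t/2\}$. For $|y|\le1$ and $0\le s\le\delta$, the kernel $G(x-y,t-s)$ is bounded below by some $\eta>0$. Hence
\[
\int_0^t[S(t-s)f(u(s))](x)\dee s\ge\eta\int_0^\delta|B_{\sqrt s}|\,s^{-1-n/2}\dee s=\eta|B_1|\int_0^\delta\frac{\dee s}{s}=\infty.
\]
By \eqref{eq:duhamel}, $u=\infty$ a.e.\ in $Q_T$, a contradiction.
\end{proof}

\subsection{Proof of Theorem C(b): Global Well-posedness}

\begin{proof}
Let $\lam\le\min\{\lam_0,1/\mu\}$. The integral $I(\lam)$ converges at infinity by the proof of (a)(i), and at zero by $\boldsymbol{(\Lambda_0)}$ and \eqref{eq:zero}. As $\lam\downarrow0$ its integrand decreases to zero, because $\ell(u)\le Cf'(u)\to0$ as $u\to0$. Dominated convergence gives $I(\lam)\to0$.
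\end{proof}

\subsection{Proof of Corollary C: Local and Global Well-posedness}

\begin{proof}
Choose $\sigma$ with $2q/n<\sigma<m-1$. Then $f'(u)\le u^\sigma$ for small $u>0$, and in particular $f'(0)=0$. The assumption on $\Phi$ near zero makes $\Phi$ positive and gives $\Phinv(x)\le Kx^{1/q}$ for small $x$. So, with $\lam_0=1$, the integrand in \eqref{eq:zero} is at most $Cx^{-1-2/n+\sigma/q}$ near zero. This is integrable, and Theorem C applies.
\end{proof}

\section{Applications}

Condition \eqref{eq:D} also makes it easy to exhibit admissible nonlinearities of arbitrarily rapid growth, for which \cite[Section 7.2]{FHL} uses a separate construction. Let $r$ be any finite $C^1$ Young's function, let $m\ge1$, and set
\[
f(u)=|u|^{m-1}u\,\e^{r(|u|)}.
\]
Then $f$ satisfies {\bf(C)}. It is odd, so $\ell=f'$ on $(0,\infty)$ and $\boldsymbol{(\Lambda_0)}$ holds. By convexity, $r(3u)\ge3r(u)$ and $r$ grows at least linearly. Hence, for large $u$,
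\[
f(u)^2=u^{2m}\e^{2r(u)}\le u^m\e^{3r(u)}\le f(3u).
\]
Take $\Phi=f$ on $[0,\infty)$. Theorem C shows that \eqref{eq:nhe} is locally well posed in $M^f$, with uniqueness among mild solutions, while some nonnegative datum in $L^f$ has no nonnegative integral solution. If $m>p^*$ and $1\le q<n(m-1)/2$, then Corollary C gives global solutions for small data in $\Mphi$, where $\Phi(u)=u^q\e^{r(u)}$. No regular variation is required of $r$.

\end{document}
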